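\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\x{\mathbf{x}}
\def\ke{{\tilde e}}
\def\kf{{\tilde f}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{theo*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Crystals, polygons, and faithful cactus group actions]
{Crystals, polygons, and faithful cactus group actions for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage proved that the crystal commutor of a symmetrizable Kac-Moody algebra satisfies the cactus relation, so that the cactus group $J_n$ acts on $n$-fold tensor products of crystals. We show that for each affine algebra, and more generally whenever the Dynkin diagram has an affine subdiagram, the commutor satisfies no relations beyond those of a coboundary category. In fact there is a dominant weight $\varpi$ such that $J_n$ acts faithfully on the single crystal $B_{\ell\varpi}^{\otimes n}$ for every $\ell>n$. For a simply-laced algebra and $n\ge3$, a faithful action on some $B_\lambda^{\otimes n}$ therefore exists exactly when the algebra is infinite-dimensional. The proof realizes certain highest weight elements as polygons with cone points.
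\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section*{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra and let $B_\lambda$ be its crystal of dominant highest weight $\lambda$. The \emph{crystal commutor} is a natural isomorphism $\sigma_{A,B}:A\otimes B\to B\otimes A$ with $\sigma_{B,A}\sigma_{A,B}=1$. It was introduced in finite type by Henriques and Kamnitzer \cite{HK06}, and in general by Kamnitzer and Tingley \cite{KT09}. The main theorem of Savage \cite[Theorem~6.4]{Sav09} states that it satisfies the \emph{cactus relation}
\[
\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C})=\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes 1)
\]
in infinite type as well. Thus $\g$-crystals form a \emph{coboundary category}, and the \emph{cactus group} $J_n$ acts on tensor products of $n$ crystals.

One would like to know whether this accounts for all relations among commutors, that is, whether the action is faithful. Further relations are known in several finite type settings. On tensor products of one-row crystals of type $A$ the action factors through the Berenstein-Kirillov group, in which $(s_{1,2}s_{1,3})^6=1$ \cite{BK95,CGP20}. In particular this relation holds on all $\mathfrak{sl}_2$-crystals. On invariant tensors the action factors through the big cactus group \cite{FPR26}. We know of no earlier result that determines the relations for an algebra of infinite type.

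The purpose of this paper is to prove the following (see Theorem~\ref{thm:main}).

\begin{theo*}
Suppose that the Dynkin diagram of $\g$ has a subdiagram of affine type. Then there is a dominant weight $\varpi$ such that $J_n$ acts faithfully on $B_{\ell\varpi}^{\otimes n}$ whenever $\ell>n\ge2$. In particular, two composites of commutors agree on $\g$-crystals if and only if they agree in every coboundary category.
\end{theo*}

The ``if'' part is Savage's theorem. The weight $\varpi$ is explicit, and for $\widehat{\mathfrak{sl}}_2$ it is a fundamental weight. Neither the algebra nor the highest weight depends on the element of $J_n$ to be detected. No such statement can hold in finite type, where $B_\lambda^{\otimes n}$ is a finite set. The hypothesis holds for all affine algebras and all simply-laced algebras of infinite type. It fails for some other algebras of infinite type, such as the hyperbolic algebras of rank two, and we do not settle those.

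The proof is geometric. We attach highest weight elements to polygons in a plane with cone points. A generator of $J_n$ cuts the polygon along a diagonal and glues one piece back in reverse, leaving a seam. A word can act trivially only if its last cut runs along earlier seams. New cone points deflect the diagonals, and we show that for a shortest word they can be placed so that this does not happen.

Several ingredients have precedents. Cutting and reversing polygons appears in work of Adler \cite{Adl93} and, for the cactus group, of Henriques \cite{Hen07}. Nonpositively curved discs describe tensor invariants of $\mathfrak{sl}_3$ in \cite{FKK13}. Our formulas for paths follow Biane, Bougerol and O'Connell \cite{BBO05,BBO09}; see \cite{BD22} for $\widehat{\mathfrak{sl}}_2$. Recording a cactus word by its sets of labels is an idea of Mostovoy \cite{Mos19}.

The paper is arranged as follows. Section~\ref{sec:paths} describes the commutor on Littelmann paths, and Section~\ref{sec:rank2} reduces the computations for an affine algebra to real-valued functions. In Section~\ref{sec:geodesics} we express highest weights in terms of geodesics. In Section~\ref{sec:polygons} we introduce the polygons and compute the commutor on them. Faithfulness is proved for affine algebras in Section~\ref{sec:faithful} and extended to larger diagrams in Section~\ref{sec:extension}.

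\section{Crystals and the cactus group}\label{sec:paths}

In this section we recall the action of the cactus group and compute it on paths. Our conventions for crystals and tensor products are those of \cite{Sav09}. We write $\alpha_i$, $h_i$, $\omega_i$ ($i\in I$) for the simple roots, simple coroots and fundamental weights.

\subsection{The cactus group}

The commutor sends a highest weight element $b_\lambda\otimes b$ of $B_\lambda\otimes B_\mu$ to $b_\mu\otimes b^*$, where $*$ is Kashiwara's involution of $B_\infty$. The group $J_n$ has generators $s_{p,q}$, $1\le p<q\le n$, and relations
\begin{gather*}
s_{p,q}^2=1,\qquad s_{p,q}s_{k,l}=s_{k,l}s_{p,q}\quad(q<k),\\
s_{p,q}s_{k,l}=s_{p+q-l,p+q-k}s_{p,q}\quad(p\le k<l\le q).
\end{gather*}
We put $s_{p,p}=1$. Note that $s_{p,q}=s_{1,q}s_{1,q-p+1}s_{1,q}$. In a coboundary category, $s_{p,q}$ acts by a natural isomorphism reversing the tensor factors $p,\dots,q$, and
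\begin{equation}\label{eq:split}
s_{p,q}=\sigma\circ(s_{p,k}\otimes s_{k+1,q})\qquad(p\le k<q),
\end{equation}
where $\sigma$ exchanges the two blocks \cite[\S3]{HK06}. Hence every composite of commutors of adjacent blocks is given by an element of $J_n$.

Label the factors $1,\dots,n$ and apply a word one letter at a time. The \emph{label set} of a step is the set of labels of the factors that it reverses.

\begin{lem}\label{lem:labels}
Suppose that steps $j<k$ of a word have the same label set, and that the label set of each step between them contains it, is contained in it, or is disjoint from it. Then the word can be shortened.
\end{lem}

\begin{proof}
A defining relation replaces two consecutive steps with nested or disjoint label sets by two steps with the same label sets in the opposite order. So step $j$ can be moved next to step $k$, and the two cancel.
\end{proof}

\subsection{The commutor on paths}

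We identify $B_\lambda$ with the crystal of Lakshmibai-Seshadri paths of shape $\lambda$ \cite{Lit94,Lit95,Jos95,Kas96}. An element of $B_\lambda^{\otimes n}$ is then a path $\pi$ defined on $[0,n]$, the concatenation of its factors. It is a highest weight element exactly when it stays in the dominant chamber, and
\begin{equation}\label{eq:pitman}
(\ke_i^{\max}\pi)(t)=\pi(t)-\min_{s\le t}\langle h_i,\pi(s)\rangle\,\alpha_i.
\end{equation}
Cutting a path into $m$ pieces of equal duration embeds $B_{m\lambda}$ in $B_\lambda^{\otimes m}$, so we may regard $m\pi$ as an element of $B_\lambda^{\otimes mn}$. For rational $s\le t$, choose $m$ with $ms,mt\in\Z$, and let $m\,\nu_\pi(s,t)$ be the highest weight of the component containing the factors $ms+1,\dots,mt$ of $m\pi$. Equivalently, $\nu_\pi(s,t)$ is the endpoint of the dominant path obtained from $\pi|_{[s,t]}-\pi(s)$ by repeated use of \eqref{eq:pitman}.

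The following formula is known in finite type; compare \cite{BBO09}.

\begin{prop}\label{prop:reversal}
Let $\pi\in B_\lambda^{\otimes n}$ be a highest weight element. Then $(s_{1,q}\pi)(t)=\nu_\pi(q-t,q)$ for rational $t\le q$, and $(s_{1,q}\pi)(t)=\pi(t)$ for $t\ge q$.
\end{prop}

\begin{proof}
The second assertion is clear. The map $S_m:\pi\mapsto m\pi$ intertwines $\ke_i,\kf_i$ with their $m$th powers, is compatible with tensor products, and induces a map $S_m:B_\infty\to B_\infty$ \cite{Kas96}. We claim that it commutes with $*$. By \cite[Theorem~2.2.1]{Kas93}, the unique strict embedding $B_\infty\to B_\infty\otimes B_i$ with $b_\infty\mapsto b_\infty\otimes b_i$ takes $\kf_i^*$ to $1\otimes\kf_i$. The tensor product rule is homogeneous, so this embedding commutes with $S_m$. Thus $S_m\kf_i^*=(\kf_i^*)^mS_m$, which proves the claim. It follows that $S_m$ commutes with $\sigma$, and hence with $s_{1,q}$.

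The element $s_{1,m}$ acts as the identity on $B_{m\lambda}\subseteq B_\lambda^{\otimes m}$. By \eqref{eq:split} and naturality, we therefore have $m(s_{1,q}\pi)=s_{1,mq}(m\pi)$ in $B_\lambda^{\otimes mn}$. Now apply \eqref{eq:split} with $k=m(q-t)$. The first $mt$ factors of $s_{1,mq}(m\pi)$ lie in a component of highest weight $m\,\nu_\pi(q-t,q)$. They form a highest weight element, of weight $m(s_{1,q}\pi)(t)$.
\end{proof}

\section{Reduction to rank two}\label{sec:rank2}

In this section we single out paths that are described by one real-valued function. Until the end of Section~\ref{sec:faithful}, the algebra $\g$ is affine and $\ell>n\ge2$ are fixed integers.

\subsection{Folding an affine diagram}\label{sec:folding}

We choose a partition $I=I_0\sqcup I_1$, positive integers $c_i$, and elements $\beta_0,\beta_1$ of the root lattice, as follows.

Unless $\g$ has type $A_{2r}^{(1)}$, its diagram is bipartite \cite[\S4.8]{Kac90}. Let $I_0,I_1$ be the two color classes, let $\sum c_i\alpha_i$ be the null root, and put $\beta_k=\sum_{i\in I_k}c_i\alpha_i$. In type $A_{2r}^{(1)}$, number the vertices $-r,\dots,r$ around the cycle and let $I_k=\{i: i\equiv k \bmod 2\}$. Put $c_{\pm r}=1$, $c_i=2$ otherwise, and $\beta_k=2\sum_{i\in I_k}\alpha_i$. Here the only adjacent vertices in the same class are $\pm r$. In all cases
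\[
\langle h_i,\beta_k\rangle=2c_i\quad(i\in I_k),\qquad \langle h_i,\beta_k\rangle=-2c_i\quad(i\notin I_k).
\]
We set
\[
\varpi=\sum_{i\in I_1}c_i\omega_i,\qquad\lambda=\ell\varpi.
\]

For a continuous piecewise linear function $y$ with $y(0)=0$, put $f_0=y$ and $f_1=t-y$, with indices read modulo $2$. A path $\pi$ has \emph{profile} $y$ if $\langle h_i,\pi(t)\rangle=\ell c_if_k(t)$ for all $i\in I_k$ and both $k$.

Let $d(t)=-\min_{s\le t}f_k(s)$. Applying \eqref{eq:pitman} once for each $i\in I_k$ adds $\ell\,d(t)\beta_k$ to a path with profile $y$. For the exceptional pair we use instead the sequence $r,-r,r$, which adds $\ell d\alpha_r$, $2\ell d\alpha_{-r}$, $\ell d\alpha_r$ in turn. The effect on the profile is the transformation
\[
P_k:\qquad f_k\mapsto f_k+2d,\qquad f_{k+1}\mapsto f_{k+1}-2d .
\]
In the same way, the longest elements $w_0,w_1$ of the Weyl groups of $I_0,I_1$ act on the slopes of profiles by $v\mapsto-v$ and $v\mapsto2-v$. Let $D$ be the group generated by these two reflections of $\R$. Since $w_0\lambda=\lambda$, each even integer $v\in D\cdot0$ is the slope of a unique weight $\lambda_v\in\langle w_0,w_1\rangle\lambda$.

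\begin{lem}\label{lem:LS}
Let $y:[0,n]\to\R$ have even integer slopes and satisfy $0\le y(t)\le t$. Suppose that at each non-integer time where the slope changes there is a $k$ such that $\ell f_k\in\Z$ and the slope of $f_k$ changes from $-j$ to $j$, with $j>0$. Then $y$ is the profile of a highest weight element of $B_\lambda^{\otimes n}$.
\end{lem}

\begin{proof}
Let $\pi$ be the path with velocity $\lambda_{\dot y}$. It is dominant and has profile $y$. At a non-integer corner $t$ the velocity changes by $w_k$. This change is a sequence of simple reflections $\mu\mapsto s_i\mu$ with $\langle h_i,\mu\rangle<0$ and $\langle h_i,\pi(t)\rangle\in\Z$. By induction along the path, $\pi(t)-t\mu$ is an integral weight and $t\langle h_i,\mu\rangle\in\Z$ at each such reflection. This is the chain condition defining Lakshmibai-Seshadri paths, on each interval $[a-1,a]$.
\end{proof}

\subsection{The highest weight of a profile}

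For $y$ defined on $[0,T]$ and $\epsilon\in\{0,1\}$, put
\[
m_\epsilon(y)=\inf\sum_{j\ge1}j\,f_{j+\epsilon}(t_j),\qquad H(y)=y(T)+2m_0(y)-2m_1(y).
\]
The infimum is over all \emph{chains}, that is, sequences $T\ge t_1\ge t_2\ge\cdots$ that are eventually $0$. For a function on another interval, we first translate its graph so that it starts at the origin. The next lemma is a form of the dihedral formula of \cite{BBO05}.

\begin{lem}\label{lem:H}
We have $H(P_ky)=H(y)$. If $0\le y(t)\le t$, then $H(y)=y(T)$.
\end{lem}

\begin{proof}
The second assertion is clear. For $a\le b$ we have
\[
\min_{[a,b]}(f_k+2d)=\min_{[a,b]}f_k+d(a)+d(b).
\]
Indeed this is obvious if $d(a)=d(b)$, and otherwise the two minima are $d(a)$ and $-d(b)$. In the sum defining $m_\epsilon$, fix the times at which $f_{k+1}$ is evaluated and minimize each remaining term over $[t_{j+1},t_{j-1}]$, where $t_0=T$. Since $(j-1)+(j+1)=2j$, all terms involving $d$ cancel, except for $d(T)$ when the first term is $f_k(t_1)$. So $P_k$ fixes $m_k$ and adds $d(T)$ to $m_{1-k}$. It adds $(-1)^k\,2d(T)$ to $y(T)$, and the lemma follows.
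\end{proof}

Consequently, if $\pi$ has profile $y$, the pairings of $\nu_\pi(s,t)$ with the $h_i$ are those of a profile with value $H(y|_{[s,t]})$ at time $t-s$.

We will also use a least squares form of $m_\epsilon$. Let $\eta_j$ be the one of $-j$ and $j+1$ that is congruent to $\epsilon$ modulo $2$. It is the unique integer of this parity with exactly $j$ integers strictly between it and $1/2$. A chain corresponds to the nonincreasing function $J(t)=\#\{j:t_j>t\}$. Since $(\dot y-\eta_j)^2-(\dot y-\eta_{j-1})^2=4j\dot f_{j+\epsilon}$, we have
\begin{equation}\label{eq:squares}
\int_0^T(\dot y-\eta_{J(t)})^2\,dt=\int_0^T(\dot y-\epsilon)^2\,dt+4\sum_{j\ge1}j\,f_{j+\epsilon}(t_j).
\end{equation}
If $E_\epsilon$ is the infimum of the left side, then
\begin{equation}\label{eq:HE}
H(y)=\tfrac12(E_0-E_1+T).
\end{equation}

\section{A geometric realization of highest weights}\label{sec:geodesics}

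In this section we compute $H$ for profiles that arise from a plane with cone points.

\subsection{Geodesics}

We use coordinates $(t,x)$ on $\R^2$, called time and height. Fix finitely many \emph{cone points}, each with a positive \emph{weight}. Two of them may coincide, in which case their weights add. Let $\kappa^>(t,x)$ and $\kappa^\ge(t,x)$ be the total weights of the cone points $(t,x')$ with $x'>x$ and with $x'\ge x$. A \emph{curve} is the graph of a continuous piecewise linear function. We write $g[t]$ for the point $(t,g(t))$ of a curve $g$.

\begin{defin}
A curve is a \emph{geodesic} if at each of its interior points the jump of its slope lies in $[-\kappa^\ge,-\kappa^>]$. It is a \emph{subgeodesic} if each jump is at least $-\kappa^\ge$.
\end{defin}

\begin{lem}\label{lem:comparison}
If $z$ is a subgeodesic and $\gamma$ is a geodesic, then $\max(z-\gamma,0)$ is a convex function. Two points with different times are joined by a unique geodesic. It depends continuously on the points, and its slopes are rational if all the data are rational.
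\end{lem}

\begin{proof}
Where $z>\gamma$, the jump of $\dot z$ is at least $-\kappa^\ge(z[t])\ge-\kappa^>(\gamma[t])$, which is at least the jump of $\dot\gamma$. This gives the first assertion and uniqueness. A geodesic is obtained by minimizing
\[
\tfrac12\int\dot\gamma^2\,dt+\sum_c\kappa_c\max(x_c-\gamma(t_c),0),
\]
where $(t_c,x_c)$ are the cone points and $\kappa_c$ their weights. Limits of geodesics are geodesics, so uniqueness implies continuity. Once we know which cone points lie above, on and below $\gamma$, its slopes are determined by linear equations.
\end{proof}

We will use this lemma constantly, in two forms. A subgeodesic that is weakly below a geodesic at two times is weakly below it in between. Two geodesics that meet and then separate stay apart.

\subsection{Rays}

Now suppose that all weights are even integers. Let $\|v\|$ be the distance from $v$ to $2\Z$. If $\gamma$ is the geodesic from $A$ to $B$, put
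\[
Y(A,B)=\int\|\dot\gamma\|\,dt .
\]
A \emph{ray} is a geodesic starting at $o=(0,0)$. For a point $A=(t,x)$ with $t>0$, let $\rho(A)=Y(o,A)$ and let $\phi(A)$ be the final slope of the ray to $A$. The continuous functions $f_0=\rho$ and $f_1=t-\rho$ are nondecreasing along rays. Moreover $f_k$ is constant along any part of a ray whose slopes lie in $k+2\Z$.

Let $A_*$ be the last cone point on the ray before $A$, or $o$ if there is none, and let $t_*$ be its time. After $A_*$, the slope of the ray changes only by even integers. So as long as the ray keeps its position relative to all cone points, we have
\[
\phi(A)=\frac{x-\mathrm{const}}{t-t_*},\qquad \rho(A)=\rho(A_*)+(t-t_*)\|\phi(A)\| .
\]
Let $r_\phi\in D$ be an element taking $\phi$ into $[0,1]$. Along any curve with slope $v$, it follows that outside a finite set of times
\begin{equation}\label{eq:derivatives}
\dot\phi=\frac{v-\phi}{t-t_*},\qquad \dot\rho=r_\phi(v).
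\end{equation}
If $\phi$ is an integer on a whole interval, then $v=\phi$ there and the choice of $r_\phi$ does not matter.

\begin{prop}\label{prop:key}
Let $z$ be a subgeodesic starting at $o$ and let $y(t)=\rho(z[t])$. Then $H(y|_{[s,t]})=Y(z[s],z[t])$ for all $s<t$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:H} we may assume $s>0$. Let $\gamma\ge z$ be the geodesic from $z[s]$ to $z[t]$. On $[s,t]$ we compare $y$ with $y^\flat(\tau)=\rho(\gamma[\tau])$, which has the same endpoints. Fix $\epsilon$.

\emph{Step 1: $m_\epsilon(y)\ge m_\epsilon(y^\flat)$.} For $\tau\in[s,t]$, the ray to $z[\tau]$ is weakly above $\gamma$ at time $s$ and weakly below it at time $\tau$. Let $\theta(\tau)$ be the first time at which they meet. These rays rise with $\tau$, so $\theta$ is nondecreasing. As $f_k(z[\tau])\ge f_k(\gamma[\theta(\tau)])$, applying $\theta$ to a chain proves the inequality.

\emph{Step 2: an optimal chain for $y^\flat$.} Along $\gamma$, put $v=\dot\gamma$. The ray to $\gamma[\tau]$ is weakly above $z$, hence weakly above $\gamma$ on $[s,\tau]$. So $\phi\le v$. Let $N$ be the integer in $[v-1,v+1)$ congruent to $\epsilon$, and let $J$ be the number of integers $i$ with $\phi<i<N$. We claim that $J$ is nonincreasing.

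On each of the intervals where \eqref{eq:derivatives} holds, this is clear. Consider any $\tau\in(s,t)$, let $[a,b]$ be the interval of allowed jumps at $\gamma[\tau]$, and use superscripts $\pm$ for one-sided limits at $\tau$. Since $a$ and $b$ are even, $N^+-N^-\in[a,b]$. The ray to a slightly later point of $\gamma$ passes through $\gamma[\tau]$ or just above it, and it passes above if $\phi^+<v^+$. Hence $\phi^+-\phi^-\in[a,b]$, and this difference equals $b$ if $\phi^+<v^+$. In that case $J^+\le J^-$. Otherwise $\phi^+=v^+>N^+-1$, and $J^+=0$. This proves the claim.

By the description of $\eta_j$ we have $r_\phi(N)=\eta_J$, for a suitable choice of $r_\phi$ when $\phi\in\Z$. So \eqref{eq:derivatives} gives $|\dot y^\flat-\eta_J|=|v-N|$, which is the distance from $\dot y^\flat$ to $\epsilon+2\Z$. By \eqref{eq:squares}, the chain $(t_j)$ corresponding to $J$ is therefore optimal for $y^\flat$. We obtain $E_0=\int\|v\|^2$ and $E_1=\int(1-\|v\|)^2$, and \eqref{eq:HE} gives
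\[
H(y^\flat)=\int\|v\|=Y(z[s],z[t]).
\]

\emph{Step 3: $m_\epsilon(y)\le m_\epsilon(y^\flat)$.} It suffices to find a chain $(t'_j)$ with $f_{j+\epsilon}(z[t'_j])=f_{j+\epsilon}(\gamma[t_j])$. If $t_j\in\{s,t\}$, take $t_j'=t_j$. Otherwise $J^+<j\le J^-$ at $\tau=t_j$, so
\[
\phi^-+a\le N^-+a-j\le N^+-j\le\phi^+\le\phi^-+b .
\]
Thus the ray to $\gamma[t_j]$ can be continued with slope $N^+-j$, and afterwards with even jumps. Call the result $R_j$. The function $f_{j+\epsilon}$ is constant on $R_j$ from time $t_j$ on. Since $N^+-j<v^+$, the ray $R_j$ is strictly below $\gamma$ after $t_j$, so it meets $z$ at a first time $t_j'\in[t_j,t]$. If $j>i$ and both rays are defined, then $R_j$ is strictly below $R_i$ just after $t_i$, and hence from then on. So $t_j'\le t_i'$, as required.

Steps 1 and 3 give $H(y|_{[s,t]})=H(y^\flat)$, and Step 2 completes the proof.
\end{proof}

\section{A geometric commutor}\label{sec:polygons}

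In this section we construct a family of highest weight elements on which the cactus group acts by an explicit rule. Put $\delta=1/\ell$.

\subsection{Configurations}

The \emph{track} is the set $\{1,\dots,n\}\times\R$, totally ordered by increasing first coordinate and then by decreasing second coordinate. A \emph{configuration} $\x$ consists of \emph{marked points} $(a,v_a)$, $1\le a\le n$, and a finite union $M$ of bounded intervals of the track whose closure avoids the marked points. We identify sets $M$ that differ by finitely many points. The marked points divide the track into $2n$ half-lines $\{(a,w):\pm(w-v_a)>0\}$. Let $\sgn$ be $\pm1$ on these half-lines, and let $M_a^\pm\subset\R$ be the corresponding parts of $M$. We write $|\cdot|$ for total length.

For $p<q$, let $S(u)$ be the open segment of the track from $(p,u)$ to $(q,u)$. The equation
\begin{equation}\label{eq:balance}
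\sum_{a=p}^q(v_a-u)+\delta\int_{M\cap S(u)}\sgn=0
\end{equation}
has a unique solution $u=u_{p,q}$, because its left side has slope at most $-2+2\delta<0$. Put $S_{p,q}=S(u_{p,q})$. If $v_p<u_{p,q}<v_q$, we define the \emph{flip} $s_{p,q}\x$ by moving $M$ and the marked points with the map
\[
(a,w)\mapsto(p+q-a,\,2u_{p,q}-w)\quad\text{on }S_{p,q},
\]
extended by the identity to the rest of the track.

\subsection{Polygons}

Given $\x$, put $x_0=0$ and $x_a=x_{a-1}+v_a+\delta|M_a^+|-\delta|M_a^-|$, and define
\begin{align*}
t_a^+&=a-1+\delta,& g_a^+(w)&=x_{a-1}+\delta w+\delta\,|M_a^+\cap(w,\infty)|,\\
t_a^-&=a-\delta,& g_a^-(w)&=x_a-\delta w+\delta\,|M_a^-\cap(-\infty,w)|.
\end{align*}
The function $g_a^\pm$ is monotone, and it is constant on each component $E$ of $M_a^\pm$. To $E$ we attach a cone point at $(t_a^\pm,g_a^\pm(E))$ with weight $|E|$.

Put $u_{a,a}=v_a$. For $p\le q$ and $u=u_{p,q}$, let $C_{p,q}$ be the broken line through
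\[
(p-1,x_{p-1}),\quad (t_p^+,g_p^+(u)),\quad(t_q^-,g_q^-(u)),\quad(q,x_q).
\]
If $v_p\le u\le v_q$, then by \eqref{eq:balance} its three slopes are
\[
u+|M_p^+\cap(u,\infty)|,\qquad u,\qquad u-|M_q^-\cap(-\infty,u)| .
\]
Let $z$ be the union of the \emph{sides} $C_{a,a}$. The \emph{polygon} of $\x$ consists of $z$ and the cone points.

\begin{defin}
A configuration is \emph{admissible} if $v_1<\dots<v_n$ and the following hold for all $p<q$.
\begin{enumerate}
\item We have $v_p<u_{p,q}<v_q$, and $S_{k,l}\subseteq S_{p,q}$ whenever $p\le k<l\le q$.
\item The curve $C_{p,q}$ passes strictly above all cone points with times strictly between $t_p^+$ and $t_q^-$.
\end{enumerate}
\end{defin}

For admissible $\x$, every $C_{p,q}$ is a geodesic. The curve $z$ is a subgeodesic lying strictly below the cone points, and its slope increases at each of the times $1,\dots,n-1$.

Flips satisfy the relations of $J_n$ as long as the configurations involved are admissible. Indeed, a flip changes the sign of both terms in its own equation \eqref{eq:balance}, so it is an involution. For the same reason it does not change the solution for a larger interval. It carries the segment of a smaller interval to the segment of the reflected interval. Flips of disjoint intervals involve different lines of the track.

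Let $U=\{(a,w):0<|w-a|<\frac n2-\frac14\}$.

\begin{lem}\label{lem:small}
Fix $R\ge0$. If $v_a=a$ for all $a$, $M\subset U$, and $|M|$ is small enough, then every configuration obtained from $\x$ by at most $R$ flips is admissible. Moreover $u_{p,q}=\frac{p+q}2+O(|M|)$ throughout, and the flips change the quantity $|w-a|$ of any point $(a,w)$ by $O(|M|)$.
\end{lem}

\begin{proof}
The two estimates, together with $v_a=a+O(|M|)$, follow from \eqref{eq:balance} by induction on the number of flips. They imply (1). Up to errors $O(|M|)$, each cone point lies at most $\delta(\frac n2-\frac14)$ above $z$. At the times in (2), the curve $C_{p,q}$ lies at least $\frac12(1-\delta)$ above $z$, again up to such errors, the extreme case being $q=p+1$. Since $\ell\ge n+1$, we have $\frac12(1-\delta)\ge\delta\frac n2$, and (2) follows.
\end{proof}

\subsection{Highest weight elements}

Call an admissible configuration \emph{even} if the $v_a$, the $u_{p,q}$, the endpoints of $M$, and the slopes of the rays to all cone points are even integers. Multiplying the real coordinate of the track by $K>0$ commutes with flips and multiplies all heights, weights and slopes by $K$. So finitely many admissible configurations with rational data can be made even by a common scaling. For even $\x$, put $y_\x(t)=\rho(z[t])$.

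\begin{lem}\label{lem:element}
If $\x$ is even, then $y_\x$ is the profile of a highest weight element of $B_\lambda^{\otimes n}$. If in addition $\overline M\subset S_{1,n}$, then $t-y_\x(t)$ has exactly $\frac12|M_a^\pm|$ local minima with value $t_a^\pm$.
\end{lem}

\begin{proof}
The first side is a ray with even slopes, so $y_\x=0$ on $[0,1]$. On the other sides $\phi<\dot z$. Indeed, a ray to a point of $z$ stays weakly above $z$, whereas a ray tangent to a side would follow it back to its first vertex and then pass below $z$. At the times $t_a^\pm$, both $\phi$ and $\dot z$ jump by the same even integer.

By \eqref{eq:derivatives}, $y_\x$ has even slopes, and within a side the slope changes only when $\phi$ passes an integer $k$. There the slope of $f_k$ changes from $-j$ to $j$, with $j=\dot z-k>0$. The value of $f_k$ is $f_k(A_*)$. Since $\rho(A_*)=0$, this is $0$ for even $k$ and $t_*\in\delta\Z$ for odd $k$. Now Lemma~\ref{lem:LS} gives the first assertion.

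At integer times $y_\x=0$. So the local minima of $f_1$ with value $t_a^\pm$ correspond to the rays that end on $z$ with odd slope and whose last cone point has time $t_a^\pm$. At a cone point of weight $\kappa$, the possible outgoing slopes of the ray form an interval of length $\kappa$ with even endpoints, so $\kappa/2$ of them are odd. Each of these odd continuations avoids all later cone points, since $\x$ is even. If $\overline M\subset S_{1,n}$, it starts and stays strictly below $C_{1,n}$, so it meets $z$. It does so only once, by Lemma~\ref{lem:comparison} and because $z$ has even slopes.
\end{proof}

\begin{prop}\label{prop:equivariance}
Suppose that $\x$ and $\x'=s_{1,q}\x$ are even. If $\pi\in B_\lambda^{\otimes n}$ has profile $y_\x$, then $s_{1,q}\pi$ has profile $y_{\x'}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:reversal}, Lemma~\ref{lem:H} and Proposition~\ref{prop:key}, we must show that
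\[
y_{\x'}(t)=y_\x(t)\quad(t\ge q),\qquad y_{\x'}(t)=Y(z[q-t],z[q])\quad(t\le q),
\]
where the right sides refer to the polygon of $\x$. Put $u=u_{1,q}$, $S=S_{1,q}$ and $C=C_{1,q}$. Divide the components of $M$ at the endpoints of $S$. This at most replaces a cone point by two coincident ones. Call a cone point \emph{inner} or \emph{outer} according as it comes from $M\cap S$ or from $M\setminus S$. The inner ones are weakly below $C$. The outer ones with times less than $q$ are weakly above $C$, and the jumps of $\dot C$ are minus their total weights. The outer cone points, the curve $C$, and $z|_{[q,n]}$ are the same for $\x$ and $\x'$.

Let $t\ge q$, and let $\gamma$ be the ray to $z[t]$ for the outer cone points alone. The curve $C$ followed by $z|_{[q,n]}$ is a subgeodesic for these points, so $\gamma\ge C$ on $[0,q]$. Hence $\gamma$ remains a geodesic when the inner cone points of $\x$, or those of $\x'$, are added. This proves the first equality.

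Next subtract $C$ from the heights of $z|_{[0,q]}$ and of the inner cone points. By the defining formulas, the result is the polygon with $q$ sides attached to the points $v_a-u$ and the set $(M\cap S)-u$. Call it the inner polygon. The zero function is a geodesic for its cone points, so a geodesic $\gamma_0$ between two of its boundary points satisfies $\gamma_0\le0$. Then $C+\gamma_0$ is a geodesic for $\x$, and $\|\dot C+\dot\gamma_0\|=\|\dot\gamma_0\|$ because $C$ has even slopes. So between points of $z|_{[0,q]}$, we may compute $Y$ in the inner polygon. The same holds for $\x'$. By the definition of the flip, the inner polygon of $\x'$ is the image of that of $\x$ under $t\mapsto q-t$. This reflection preserves geodesics and $Y$, which proves the second equality.
\end{proof}

\section{Faithfulness}\label{sec:faithful}

In this section we find a configuration that is moved by given elements of $J_n$, and deduce the main result for affine algebras. Let $F\subset J_n\setminus\{1\}$ be finite, and fix a shortest word for each element of $F$. We use Lemma~\ref{lem:small} with $R$ equal to three times the greatest length of these words.

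\subsection{Cuts and seams}

Apply one of the words to a configuration. Let $S_l$ be the segment reversed at step $l$, and let $u_l$ be the corresponding solution of \eqref{eq:balance}. The two endpoints of $S_l$ are the \emph{cuts} of step $l$. After that step we call them its \emph{seams}, and we let the later flips carry them along. A step is \emph{fresh} if neither of its cuts is a seam of an earlier step.

Call $\x$ \emph{clear} if
\begin{itemize}
\item $v_a=a$ for all $a$, and $M$ has rational endpoints;
\item $\overline M\subset U\cap S_{1,n}$, and $|M|$ is so small that Lemma~\ref{lem:small} applies with total errors less than $1/10$;
\item for each of the words, no point of $\overline M$ is at a cut when that cut is made.
\end{itemize}
The configuration with $v_a=a$ and $M=\emptyset$ is clear.

Let $\x$ be clear. All but finitely many points $\xi$ of $(U\cap S_{1,n})\setminus\overline M$ never meet a cut. To \emph{perturb $\x$ at} such a rational point means to add to $M$ an interval of small rational length $\kappa$ starting at $\xi$. For small enough $\kappa$ the result is clear. Each component of $M$ then passes through the same half-lines and segments as before, and an initial sequence of fresh steps remains fresh.

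\begin{lem}\label{lem:fresh}
Given a clear configuration and one of the words, finitely many arbitrarily small perturbations make every step of the word fresh.
\end{lem}

\begin{proof}
Suppose that the steps before $k$ are fresh. For $\xi\in U\setminus\overline M$, let $\chi_l(\xi)$ be the value of $\sgn$ at the position of $\xi$ just before step $l$ if that position lies in $S_l$, and let it be $0$ otherwise. These are step functions, which we consider up to finite sets. They vanish outside $S_{1,n}$.

Under a perturbation at $\xi$, each $u_l$ is an affine function of $\kappa$. The marked points before step $l$ are fixed affine functions of $u_1,\dots,u_{l-1}$. So if step $l$ is $s_{p,q}$, equation \eqref{eq:balance} gives
\[
(q-p+1)\frac{du_l}{d\kappa}=\delta\chi_l(\xi)+\sum_{i<l}b_{li}\frac{du_i}{d\kappa},
\]
with constants $b_{li}$ independent of $\xi$. This system is triangular, so we have the following principle.
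\begin{itemize}
\item[($\dagger$)] If $\chi_1,\dots,\chi_l$ are linearly independent, then the value of any nonzero linear form in $u_1,\dots,u_l$ can be changed by a perturbation.
\end{itemize}

Transport $\chi_1,\dots,\chi_k$ to the track as it is just before step $k$. By Lemma~\ref{lem:small} and clearness, the points near a seam or a cut come from $U\setminus\overline M$. Consider a seam of step $j<k$. The function $\chi_j$ jumps there. For $j<l<k$, the function $\chi_l$ does not, because the two sides of the seam have travelled together since step $j$. The function $\chi_k$ jumps there only if the seam is a cut of step $k$. Now look at the least index occurring in a linear relation. We find that $\chi_1,\dots,\chi_{k-1}$ are independent. We also find that $\chi_1,\dots,\chi_k$ are independent, unless the two cuts of step $k$ are the two seams of a single step $j$.

Suppose that this exception occurs. We claim that some $S_l$ with $j<l<k$ contains exactly one of the two seams. Otherwise each such $S_l$ contains the segment between the seams, is contained in it, or is disjoint from it. That segment then always contains the same labelled marked points, and Lemma~\ref{lem:labels} shortens the word. This proves the claim.

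Take the last such $l$. Just before step $k$, the real coordinate of each seam is a linear form in $u_j,\dots,u_{k-1}$, and small perturbations do not alter these forms. Step $l$ applies $w\mapsto2u_l-w$ to exactly one of the two coordinates, and the later steps change their difference only by a sign. So $u_l$ has coefficient $\pm2$ in the difference. By ($\dagger$), a perturbation makes the difference nonzero. The two cuts of step $k$ have the same real coordinate $u_k$, so the exception no longer occurs. A small perturbation creates no new coincidence between cuts and seams.

We may thus assume that $\chi_1,\dots,\chi_k$ are independent. A coincidence of a cut of step $k$ with a seam equates $u_k$ with a linear form in $u_1,\dots,u_{k-1}$. By ($\dagger$), at most two more perturbations remove these coincidences. Now step $k$ is fresh, and the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop:moved}
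There is a clear configuration $\x$ such that, for every $g\in F$, the families of lengths $(|M_a^\pm|)$ of $\x$ and of $g\x$ are different.
\end{prop}

\begin{proof}
Start with $M=\emptyset$ and treat the elements $g$ in turn. A difference that has already been achieved survives all sufficiently small perturbations. By Lemma~\ref{lem:fresh}, we may assume that the last step $s_{p,q}$ of the word for $g$ is fresh. The points on the two sides of one of its cuts have travelled together until then, so they started on the same half-line. They finish on the different lines $p$ and $q$. So on one of the two sides there is an interval of points that finish on a half-line other than the one they started on. These points lie in $(U\cap S_{1,n})\setminus\overline M$, since points outside $S_{1,n}$ never move. If the lengths of $\x$ and $g\x$ agree, a perturbation at one of these points makes them differ.
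\end{proof}

\subsection{Proof of faithfulness}

\begin{theo}\label{thm:affine}
Let $\g$ be affine, let $\varpi$ be as in Section~\ref{sec:folding}, and let $\ell>n\ge2$. For every finite set $F\subset J_n\setminus\{1\}$ there is a highest weight element $\pi\in B_{\ell\varpi}^{\otimes n}$ with $g\pi\ne\pi$ for all $g\in F$.
\end{theo}

\begin{proof}
Take $\x$ as in Proposition~\ref{prop:moved}. In each word, replace $s_{p,q}$ by $s_{1,q}s_{1,q-p+1}s_{1,q}$. By Lemma~\ref{lem:small}, all configurations that occur are admissible, so the final configurations $g\x$ are unchanged. All data are rational, so after a common scaling all these configurations are even.

By Lemma~\ref{lem:element} there is a highest weight element $\pi$ with profile $y_\x$. By Proposition~\ref{prop:equivariance}, $g\pi$ has profile $y_{g\x}$. Both $\x$ and $g\x$ satisfy $\overline M\subset S_{1,n}$, so by Lemma~\ref{lem:element} their profiles determine their lengths $|M_a^\pm|$. These lengths differ, and hence $g\pi\neq\pi$.
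\end{proof}

\section{Extension to larger Dynkin diagrams}\label{sec:extension}

We now drop the assumption that $\g$ is affine.

\subsection{Diagrams with an affine subdiagram}

\begin{theo}\label{thm:main}
Let $\g$ be a symmetrizable Kac-Moody algebra whose Cartan matrix has a principal submatrix of affine type. Then there is a dominant integral weight $\varpi$ such that the following hold whenever $\ell>n\ge2$.
\begin{enumerate}
\item The group $J_n$ acts faithfully on $B_{\ell\varpi}^{\otimes n}$.
\item The group ring $\Z[J_n]$ acts faithfully on the free abelian group with basis $B_{\ell\varpi}^{\otimes n}$.
\end{enumerate}
In particular, two composites of commutors agree on all $\g$-crystals if and only if they agree in every coboundary category.
\end{theo}

\begin{proof}
Let $I'\subseteq I$ index the affine submatrix, let $\g'$ be the corresponding algebra, and define $\varpi$ by the formula of Section~\ref{sec:folding} for $I'$. The $\kf_i$ with $i\in I'$, applied to the highest weight element, generate copies of the corresponding $\g'$-crystals inside each $B_\lambda$ and inside $B_\infty$. These inclusions are compatible with tensor products and with Kashiwara's involution. For reasons of weight, the $\ke_i$ with $i\notin I'$ kill their images, so highest weight elements go to highest weight elements. Hence the commutor of $\g$ restricts to that of $\g'$, and Theorem~\ref{thm:affine} holds for $\g$. This gives (1).

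Given distinct $g_1,\dots,g_r\in J_n$, take $F=\{g_i^{-1}g_j:i\ne j\}$. Then the elements $g_i\pi$ are distinct, which gives (2). The last assertion follows from (1), equation \eqref{eq:split}, and \cite[Theorem~6.4]{Sav09}.
\end{proof}

\begin{cor}
Let $\g$ be simply-laced and $n\ge3$. Then $J_n$ acts faithfully on $B_\lambda^{\otimes n}$ for some $\lambda$ if and only if $\g$ is infinite-dimensional.
\end{cor}

\begin{proof}
A simply-laced diagram that is not of finite type has an affine subdiagram. In finite type $B_\lambda^{\otimes n}$ is finite, whereas $J_n$ is infinite for $n\ge3$.
\end{proof}

\subsection{The remaining cases}

The algebras of infinite type not covered by Theorem~\ref{thm:main} are those in which every minimal subdiagram of infinite type is strictly hyperbolic. Our argument does not extend to them as it stands. We made all slopes even by rescaling, and this relies on the Weyl group acting on slopes by affine maps. We also do not decide whether, for a fixed simple algebra of finite type and rank at least two, the action becomes faithful when the highest weights are allowed to vary.

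\begin{thebibliography}{BBO09}

\bibitem[Adl93]{Adl93} V.~E. Adler. Recuttings of polygons. \emph{Funct. Anal. Appl.} 27 (1993).

\bibitem[BK95]{BK95} A.~D. Berenstein and A.~N. Kirillov. Groups generated by involutions, Gelfand-Tsetlin patterns, and combinatorics of Young tableaux. \emph{Algebra i Analiz} 7 (1995).

\bibitem[BBO05]{BBO05} P. Biane, P. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005).

\bibitem[BBO09]{BBO09} P. Biane, P. Bougerol and N. O'Connell. Continuous crystal and Duistermaat-Heckman measure for Coxeter groups. \emph{Adv. Math.} 221 (2009).

\bibitem[BD22]{BD22} P. Bougerol and M. Defosseux. Pitman transforms and Brownian motion in the interval viewed as an affine alcove. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

\bibitem[CGP20]{CGP20} M. Chmutov, M. Glick and P. Pylyavskyy. The Berenstein-Kirillov group and cactus groups. \emph{J. Comb. Algebra} 4 (2020).

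\bibitem[FKK13]{FKK13} B. Fontaine, J. Kamnitzer and G. Kuperberg. Buildings, spiders, and geometric Satake. \emph{Compos. Math.} 149 (2013).

\bibitem[FPR26]{FPR26} G. Frieden, P. Pylyavskyy and L. Rybnikov. The big cactus group, invariant tensors, and rectangular tableaux. arXiv:2610.24842.

\bibitem[Hen07]{Hen07} A. Henriques. An action of the cactus group. arXiv:0705.3000.

\bibitem[HK06]{HK06} A. Henriques and J. Kamnitzer. Crystals and coboundary categories. \emph{Duke Math. J.} 132 (2006).

\bibitem[Jos95]{Jos95} A. Joseph. \emph{Quantum groups and their primitive ideals}. Springer, 1995.

\bibitem[Kac90]{Kac90} V.~G. Kac. \emph{Infinite-dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.

\bibitem[KT09]{KT09} J. Kamnitzer and P. Tingley. A definition of the crystal commutor using Kashiwara's involution. \emph{J. Algebraic Combin.} 29 (2009).

\bibitem[Kas93]{Kas93} M. Kashiwara. The crystal base and Littelmann's refined Demazure character formula. \emph{Duke Math. J.} 71 (1993).

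\bibitem[Kas96]{Kas96} M. Kashiwara. Similarity of crystal bases. \emph{Contemp. Math.} 194 (1996).

\bibitem[Lit94]{Lit94} P. Littelmann. A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras. \emph{Invent. Math.} 116 (1994).

\bibitem[Lit95]{Lit95} P. Littelmann. Paths and root operators in representation theory. \emph{Ann. of Math.} 142 (1995).

\bibitem[Mos19]{Mos19} J. Mostovoy. The pure cactus group is residually nilpotent. \emph{Arch. Math.} 113 (2019).

\bibitem[Sav09]{Sav09} A. Savage. Crystals, quiver varieties, and coboundary categories for Kac-Moody algebras. \emph{Adv. Math.} 221 (2009). arXiv:0802.4083.

\end{thebibliography}

\end{document}
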